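\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wS}{\mathcal{S}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Metrics without mean-convex NNSC fill-ins]{Metrics without mean-convex fill-ins of non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

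\begin{abstract}
Miao asked whether every closed null-bordant Riemannian manifold bounds a compact manifold with non-negative scalar curvature and positive boundary mean curvature. We show that the answer is negative on every closed orientable null-bordant manifold of dimension at least two, including the two-sphere, with no spin or other topological hypothesis on the fill-in. For any $\alpha<1/2$, every metric becomes a counterexample after a conformal change which is arbitrarily small in $C^\alpha$ and supported in a prescribed open set. The threshold $1/2$ is sharp: for $\alpha>1/2$, the metrics which admit such a fill-in form a $C^\alpha$-open set.
\end{abstract}
\maketitle

\section{Introduction}

On a compact manifold with non-negative scalar curvature, the intrinsic geometry of the boundary restricts its mean curvature. This restriction underlies the positivity of the Brown--York mass \cite{ST} and the quasi-local mass of Mantoulidis--Miao \cite{MM}. Much of the theory concerns fill-ins with positive mean curvature. This article is about whether such fill-ins exist.

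Throughout, $n\geq3$ and $\Sigma$ is a closed connected orientable manifold of dimension $n-1$. Metrics are smooth, and the sign of the boundary mean curvature $H$ is such that $H>0$ for Euclidean balls.

\begin{definition}
A \emph{non-negative scalar curvature (NNSC) fill-in} of $(\Sigma,\gamma)$ is a compact connected Riemannian manifold with $\scal\geq0$ together with an isometric identification of its boundary with $(\Sigma,\gamma)$.
\end{definition}

By a theorem of Shi--Wang--Wei \cite{SWW}, an NNSC fill-in exists whenever $\Sigma$ is null-bordant. Miao \cite[Question~2]{Miao} asked whether one can always arrange $H>0$. Cecchini--Hirsch--Zeidler \cite[Theorem~1.2]{CHZ} gave a negative answer within the class of spin fill-ins inducing a prescribed spin structure, when $\dim\Sigma\geq3$ is congruent to $0,1,3$ or $7$ modulo $8$. Their obstruction is a harmonic spinor on $\Sigma$, so by \cite{CSS} it is also available whenever $\dim\Sigma\geq6$. It says nothing about other fill-ins, and it never applies to $\Sph^2$, which carries no harmonic spinors.

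The spin hypothesis has since been removed from the second main result of \cite{CHZ}, the rigidity in Gromov's hyperspherical radius estimate \cite{JW,WWXZ}, and from upper bounds on the total mean curvature \cite{FHH,WW}. For further results on spin fill-ins see \cite{AL,Baer1,Baer2}. The upper bounds known for general fill-ins are positive and so do not obstruct $H>0$. To our knowledge, Miao's question itself has remained open. Our main result answers it.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a metric on $\Sigma$, let $U\subseteq\Sigma$ be open and non-empty, and let $0<\alpha<1/2$ and $\eps>0$. Then there is $\eta\in C_c^\infty(U)$ with $\|\eta\|_{C^\alpha}<\eps$ such that $(\Sigma,e^{2\eta}\gamma)$ has no NNSC fill-in with $H\geq0$. More generally, $(\Sigma,e^{2\eta}\gamma)$ is not isometric to a boundary component of any compact Riemannian manifold with $\scal\geq0$ and $H\geq0$.
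\end{theorem}

The fill-ins are not assumed to be spin or even orientable, and there is no exceptional Ricci-flat case. Cutting a closed manifold along a hypersurface gives the following consequence.

\begin{corollary}
The manifold $(\Sigma,e^{2\eta}\gamma)$ does not embed isometrically as a two-sided minimal hypersurface in any closed manifold with $\scal\geq0$.
\end{corollary}

The threshold in Theorem~\ref{thm:main} cannot be raised, even if one allows non-conformal perturbations.

\begin{theorem}\label{thm:open}
For $1/2<\alpha<1$, the metrics on $\Sigma$ which admit an NNSC fill-in with $H>0$ form a $C^\alpha$-open subset of the space of smooth metrics.
\end{theorem}

Thus this set is open in $C^\alpha$ for $\alpha>1/2$ and has empty interior for $\alpha<1/2$. We do not decide the endpoint $\alpha=1/2$, and we do not treat non-orientable $\Sigma$.

Our last result shows that the obstruction can be made quantitative and stable.

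\begin{theorem}\label{thm:gap}
Suppose that $(\Sigma,\gamma)$ has an orientable NNSC fill-in with mean curvature $h$, and let $U,\alpha,\eps$ be as in Theorem~\ref{thm:main}. Then there is $\eta\in C_c^\infty(U)$ with $\|\eta\|_{C^\alpha}<\eps$ such that $(\Sigma,e^{2\eta}\gamma)$ has no orientable NNSC fill-in with $H\geq\eps-h$. If $h>\eps$ and $1/2<\beta<1$, then no metric sufficiently $C^\beta$-close to $e^{2\eta}\gamma$ has an orientable NNSC fill-in with $H\geq0$.
\end{theorem}

For example, there are metrics on $\Sph^{n-1}$ arbitrarily $C^\alpha$-close to the unit round metric all of whose orientable NNSC fill-ins satisfy $\min H<-(n-1)+\eps$.

We outline the proof of Theorem~\ref{thm:main}. Given a fill-in of $v^{4/(n-2)}\gamma$, we undo the conformal change and close the manifold with a fixed cap. Proposition~\ref{prop:trace} gives a lower bound, independent of the fill-in, for the energy needed to extend a degree-one map on a small cube of $\Sigma$, even approximately. On the other hand, there is a positive function $\phi$ with bounded energy on the cap such that $\phi/v$ has bounded energy on the fill-in. On a typical cube of side length $r$, the mean oscillation of $\phi$ is therefore $O(r^{1/2})$. We choose $v$ so that its values on the subcubes differ by much more than $r^{1/2}$. Then $\phi/v$ distinguishes the subcubes, and a suitable function of $\phi/v$ is an approximate extension with too little energy.

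The global input is Listing's version \cite{Listing} of Llarull's theorem \cite{Llarull}. For $n=3$ the spin case suffices. For $n\geq4$ we rely on its extension to non-spin manifolds in the recent preprint of Wang--Wang--Xie--Zhu \cite{WWXZ}. We also deform metrics by graphs of prescribed mean curvature. This technique goes back to Schoen--Yau \cite{SY} and was recently used in \cite{WZhang,WZhu}. The collars behind Theorem~\ref{thm:open} are modelled on those of Mantoulidis--Schoen \cite{MS}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:trace} proves the energy bound. Section~\ref{sec:main} constructs the conformal factors and proves Theorem~\ref{thm:main}. Section~\ref{sec:collar} contains the proofs of Theorems~\ref{thm:open} and~\ref{thm:gap}. The graph deformation is carried out in Appendix~\ref{app:graph}.

\section{Notation and conventions}\label{sec:notation}

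\subsection{The conformal Laplacian}
Put
\[
c_n=\frac{4(n-1)}{n-2},\qquad p=\frac{2n}{n-2},\qquad q=\frac{2(n-1)}{n-2}.
\]
Note that $c_n>4$ and $1-2/q=1/(n-1)$. On a compact $n$-manifold $(M,g)$ let $L_g=-c_n\Delta_g+\scal_g$ and
\[
Q_g(\psi)=\int_M\bigl(c_n|d\psi|^2+\scal_g\psi^2\bigr)\,dV+2\int_{\partial M}H_g\psi^2\,dA .
\]
If $g'=v^{4/(n-2)}g$, then $\scal_{g'}=v^{-(n+2)/(n-2)}L_gv$, and for one-forms $\beta$
\begin{equation}\label{eq:conformal}
Q_{g'}(\psi)=Q_g(v\psi),\qquad |\beta|_{g'}^2\,dV_{g'}=v^2|\beta|_g^2\,dV_g,\qquad dA_{g'}=v^q\,dA_g .
\end{equation}
In particular, if $\scal_{g'}\geq0$, then
\begin{equation}\label{eq:ground}
Q_g(\psi)\geq c_n\int_Mv^2|d(\psi/v)|^2\,dV_g+2\int_{\partial M}H_{g'}v^{q-2}\psi^2\,dA_g .
\end{equation}

\subsection{Maps to the sphere}
\begin{theorem}[\cite{Listing} for spin manifolds, {\cite[Theorem~1.2]{WWXZ}} in general]\label{thm:listing}
Let $(N,g)$ be a closed connected oriented $n$-manifold, and let $G\colon N\to\Sph^n$ be a smooth map of non-zero degree with $\scal_g\geq n(n-1)|dG|_{\mathrm{op}}^2$. Then $G$ is an isometry after a constant rescaling of $g$.
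\end{theorem}

In particular, the inequality cannot be strict everywhere. From now on $|dG|$ is the Hilbert--Schmidt norm. For a smooth weight $\rho>0$ we write $\dv_\rho Y=\rho^{-1}\dv(\rho Y)$ and
\[
\wS(g,\rho)=\scal_g-2\Delta_g\log\rho-|d\log\rho|^2 .
\]

\begin{corollary}\label{cor:listing}
Let $(N,g)$ be closed, connected and oriented, and let $G\colon N\to\Sph^n$ be smooth. If
\[
n(n-1)\int_N|dG|^2\varphi^2\rho\,dV<\int_N\bigl(4|d\varphi|^2+\wS(g,\rho)\varphi^2\bigr)\rho\,dV
\]
for all smooth $\varphi\not\equiv0$, then $\deg G=0$.
\end{corollary}

\begin{proof}
For $\psi=\rho^{1/2}\varphi$ the right-hand side equals $\int(4|d\psi|^2+\scal\psi^2)\,dV\leq Q_g(\psi)$. So $L_g-n(n-1)|dG|^2$ has positive first eigenvalue. The conformal change by the first eigenfunction gives $\scal>n(n-1)|dG|^2$ everywhere.
\end{proof}

\subsection{Gluing}
The next approximation is standard in the relative Yamabe problem, compare \cite{AB}.

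\begin{lemma}\label{lem:straight}
Let $(M,g)$ be compact and $\eps>0$. There is a metric $\tilde g$ which is a product near $\partial M$, induces the same boundary metric, and satisfies $|\tilde g-g|\leq\eps$ and $|Q_{\tilde g}(\psi)-Q_g(\psi)|\leq\eps\|\psi\|_{H^1}^2$ for all $\psi$.
\end{lemma}

\begin{proof}
Write $g=ds^2+\gamma_s$ near $\partial M$. Set $\tilde g=ds^2+\gamma_{\theta(s)}$, where $\theta=0$ near $0$, $\theta(s)=s$ for $s\geq\iota/2$, and $0\leq\theta'\leq2$. For either metric let $k$ be the logarithmic $s$-derivative of the area element. Then $k=O(1)$ and $\scal=-2\partial_sk+O(1)$ uniformly in $\iota$, and $H=-k$ at $s=0$. Integrate $-2\psi^2\partial_sk$ by parts over $\{s\leq\iota\}$. The boundary term at $s=0$ cancels the mean curvature term, and the one at $s=\iota$ is the same for both metrics. Hence
\[
|Q_{\tilde g}(\psi)-Q_g(\psi)|\leq C\int_{\{s\leq\iota\}}\bigl(\iota|d\psi|^2+|\psi||d\psi|+\psi^2\bigr)\,dV\leq C\sqrt\iota\,\|\psi\|_{H^1}^2 .\qedhere
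\]
\end{proof}

\section{The main trace inequality}\label{sec:trace}

Fix a metric $g_Z$ on $Z=\Sigma\times[0,1]$, a number $c_0>0$, and a chart of $\Sigma$ containing the closed cube $B_0=[0,1]^{n-1}$. We write $(x,s)$ for points of $Z$ and identify $\Sigma$ with $\Sigma\times\{0\}$. Unless stated otherwise, constants $C$ depend only on these data.

\begin{definition}
A closed connected oriented $n$-manifold $(N,g)$ is \emph{admissible} if it contains $(Z,g_Z)$ and $Q_g(\psi)\geq c_0\|\psi\|_{H^1(Z)}^2$ for all $\psi\in H^1(N)$.
\end{definition}

Since the first eigenfunction of $L_g$ vanishes nowhere, $Q_g$ is then positive definite.

For a cube $B=x_0+[0,r]^{n-1}\subseteq B_0$ put $\hat B=B\times[0,r]$. We identify $[0,1]^n$ with $\hat B$ by $(x,s)\mapsto(x_0+rx,rs)$ and write $K_B$ for the image of a set $K$. The metrics $r^{-2}g_Z$ on $[0,1]^n$ and their inverses are bounded with all derivatives, uniformly in $B$. So the Sobolev and trace inequalities, local boundedness, and the weak and strong Harnack inequalities \cite[Theorems~8.17, 8.18 and~8.20]{GT} hold there with uniform constants.

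Let $e\in\R^n$ be a unit vector and $\Sph_e=\{y:|y-e|=1\}$, so that $0\in\Sph_e$. Fix a smooth map $f\colon[0,1]^{n-1}\to\Sph_e$ which equals $0$ outside $[\frac13,\frac23]^{n-1}$ and has degree one. Let $f_B\colon\Sigma\to\Sph_e$ be its copy on $B$, extended by $0$. We write $N^\Sigma$ for $N$ cut open along $\Sigma$. A Lipschitz map $E$ on $N^\Sigma$ has two traces on $\Sigma$, namely $E_+$ from the side of $Z$ and $E_-$ from the other side.

\begin{proposition}\label{prop:trace}
There are $C,\delta>0$ and a compact set $K\subset(0,1)^n$ with the following property. For every admissible $(N,g)$ and every cube $B\subseteq B_0$ of side length $r$, there is a smooth function $\phi_B>0$ on $N$ such that
\begin{equation}\label{eq:source}
0\leq L_g\phi_B\leq Cr^{-2}\,\mathbf 1_{K_B},
\end{equation}
and every Lipschitz map $E\colon N^\Sigma\to\R^n$ vanishing on $K_B$ satisfies
\begin{equation}\label{eq:trace}
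r^{2-n}\int_N|dE|^2\phi_B^2\,dV+r^{1-n}\int_\Sigma|E_--E_+-f_B|\,\phi_B^q\,dA\geq\delta .
\end{equation}
\end{proposition}

It will be essential that the boundary error in \eqref{eq:trace} is measured only in $L^1$. The next lemma, proved in Appendix~\ref{app:graph}, converts an $L^1$ error in a differential into an $L^2$ error by enlarging the metric.

\begin{lemma}\label{lem:graph}
Let $(N,g_0)$ be closed and connected, with volume measure $\mu$ and a coordinate cube $O=(0,1)^n$. On $O$, let $F_0$ be a smooth $\R^n$-valued map and $\omega$ a smooth $\R^n$-valued one-form. Let $\kappa\in C_c^\infty(O)$ satisfy $0\leq\kappa\leq1$, $\kappa\not\equiv0$, and $\kappa=1$ on $\supp\omega$. For $0<\eps\leq\eps_0$ there are a metric $\hat g\geq g_0$, a weight $\rho$ with $\rho\,dV_{\hat g}=d\mu$, and a smooth map $\hat F\colon N\to\R^n$ such that:
\begin{enumerate}[\upshape(i)]
\item $\wS(\hat g,\rho)\geq\scal_{g_0}-C\eps\,\mathbf 1_{\supp\kappa}$, and $\hat g\leq2g_0$ on $\supp\kappa$;
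\item if $F\colon N\to\R^n$ is Lipschitz, $F=F_0$ on $\supp\kappa$, and $dF-\omega=\beta_1+\beta_2$, then
\[
\int_N\bigl(|d\hat F-\omega|_{\hat g}^2+\kappa|\hat F-F_0|^2\bigr)\,d\mu\leq\int_N\Bigl(\frac{8n}{\eps}|\beta_1|_{g_0}+2|\beta_2|_{g_0}^2\Bigr)\,d\mu .
\]
\end{enumerate}
Here $\eps_0$ and $C$ depend only on $F_0,\omega,\kappa$ and on $C^\infty_{\mathrm{loc}}(O)$-bounds for $g_0$ and $g_0^{-1}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Replace $g$ by $r^{-2}g$ and identify $\hat B$ with $[0,1]^n$. This removes the powers of $r$ from the statement. The quantities $Q_g(\psi)$, $\|d\psi\|_{L^2}^2$ and $\|\psi\|_{L^p}^2$ scale in the same way, so admissibility and the Sobolev inequality on $Z$ give
\begin{equation}\label{eq:coercive}
\|d\psi\|_{L^2(\hat B)}^2+\|\psi\|_{L^p(\hat B)}^2\leq CQ_g(\psi).
\end{equation}

\emph{Step 1: Auxiliary choices.}
Let $\pi\colon\R^n\to\Sph^n$ be smooth, constant outside $\{|y-e|<\frac12\}$, and of degree one. Let $b\in C_c^\infty(\R^n,\R^n)$ be the identity on $\{|y|\leq2\}$. There is a dimensional constant $a$ such that, for any metric, any $\R^n$-valued map $F$ and one-form $\omega$, and any $[0,1]$-valued function $\chi$,
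\begin{equation}\label{eq:chain}
n(n-1)\bigl|d\bigl(\pi(\chi\,b(F))\bigr)\bigr|^2\leq a\bigl(|\omega|^2+\chi^2|dF-\omega|^2+|d\chi|^2\bigr).
\end{equation}
Regard $f$ as a map on $\hat B$ independent of $s$, and fix a uniform constant $\Lambda\geq\max(1,4a\sup|df|^2)$. By \eqref{eq:coercive} and H\"older's inequality we can fix a uniform $t\in(0,\frac14)$ such that
\begin{equation}\label{eq:t}
\Lambda\int_{\hat B\cap\{s\leq4t\}}\psi^2\,dV\leq\tfrac12Q_g(\psi).
\end{equation}

Let $F_0=\lambda(s)f(x)$, where $\lambda$ is a cutoff with $\lambda=1$ for $s\leq\frac32t$ and $\lambda=0$ for $s\geq2t$. It extends by zero to $N^\Sigma$. Put $D=[\frac14,\frac34]^{n-1}\times[t,3t]$. Then $F_0$ maps a neighbourhood of $\partial D$ to $\Sph_e$, and $F_0|_{\partial D}$ has degree $\pm1$. Fix connected open sets with
\[
\partial D\subset T''\Subset T'\Subset T\subset[\tfrac15,\tfrac45]^{n-1}\times[\tfrac12t,\tfrac72t],\qquad F_0(T)\subset\Sph_e,
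\]
and a non-zero function $\sigma\in C_c^\infty(T'')$ with $\sigma\geq0$.

Let $s_0\in(0,\frac12t)$ be a parameter, to be fixed in Step~4. Until then, constants $C$ are independent of $s_0$. Put $\omega=\lambda_0(s)\,dF_0$, where $\lambda_0$ is a cutoff with $\lambda_0=0$ for $s\leq\frac12s_0$ and $\lambda_0=1$ for $s\geq s_0$. Choose $\kappa,P\in C_c^\infty((0,1)^{n-1}\times(0,4t))$ with $0\leq\kappa\leq1$, $0\leq P\leq\Lambda$ and
\[
\kappa=1\text{ on }[\tfrac15,\tfrac45]^{n-1}\times[\tfrac12s_0,\tfrac72t],\qquad P=\Lambda\text{ on }\supp\kappa .
\]
Set $K=\supp P$.

\emph{Step 2: The function $\phi_B$.}
By \eqref{eq:t} the operator $L_g-P$ is positive definite, so $(L_g-P)\phi_B=\sigma$ has a smooth solution $\phi_B>0$. Testing with $\phi_B$ gives $Q_g(\phi_B)\leq C$. Testing with $\sigma$ gives $\int\phi_BL_g\sigma\geq\int\sigma^2$, whence $\int_{\supp\sigma}\phi_B\geq1/C$. By local boundedness and the weak Harnack inequality, $\phi_B$ and $1/\phi_B$ are bounded on each compact subset of $(0,1)^n$, independently of $N$, $B$ and $s_0$. Their derivatives have local bounds independent of $N$ and $B$. In particular, \eqref{eq:source} holds once $s_0$ is fixed.

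Let $g_0=\phi_B^{4/(n-2)}g$, with volume measure $\mu$. Then $\scal_{g_0}\geq P\phi_B^{-4/(n-2)}$. Outside $D$ the form $\omega$ is supported in $\{s\leq t\}$, where $|\omega|\leq|df|$. Therefore
\begin{equation}\label{eq:scal0}
\scal_{g_0}\geq4a|\omega|_{g_0}^2\text{ on }N\setminus D,\qquad \scal_{g_0}\geq\sigma/C\text{ on }N.
\end{equation}
On $\supp\kappa$, the function $\scal_{g_0}$ has a positive lower bound independent of $N$ and $B$. We can thus apply Lemma~\ref{lem:graph} with some $\eps=\eps(s_0)\leq1$ so that
\begin{equation}\label{eq:S}
\wS:=\wS(\hat g,\rho)\geq\tfrac12\scal_{g_0}.
\end{equation}
Set $\delta=\eps s_0$.

\emph{Step 3: Consequences of a failure of \eqref{eq:trace}.}
Suppose that $E$ violates \eqref{eq:trace}, and put $J=E_--E_+-f_B$. For small $\iota>0$ define
\[
F=E+F_0+(1-s/\iota)_+J,
\]
where the last term is defined on $Z$ and extended by zero. The two traces of $F$ agree, so $F$ is Lipschitz on $N$, and $F=F_0$ on $K$. Write $dF-\omega=\beta_1+\beta_2$ with
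\[
\beta_1=d\bigl((1-s/\iota)_+J\bigr),\qquad\beta_2=dE+(1-\lambda_0)\,dF_0 .
\]
As $\iota\to0$, the integral $\int|\beta_1|_{g_0}d\mu$ tends to $\int_\Sigma|J|\phi_B^q\,dA<\delta$, so we may assume that it is less than $\delta$. By \eqref{eq:conformal}, \eqref{eq:coercive} and H\"older's inequality,
\[
\int_N|\beta_2|_{g_0}^2\,d\mu\leq2\delta+C\int_{\hat B\cap\{s\leq s_0\}}\phi_B^2\,dV_g\leq Cs_0^{2/n}.
\]
Hence the right-hand side of Lemma~\ref{lem:graph}(ii) is at most $Cs_0^{2/n}$.

Fix a cutoff $\vartheta\in C_c^\infty(T)$ with $\vartheta=1$ on $T'$, and put
\[
\tilde F=\hat F+\vartheta(F_0-\hat F),\qquad V=|d\tilde F-\omega|_{\hat g}^2 .
\]
On $T$ we have $\omega=dF_0$ and $\kappa=1$, so $d\tilde F-\omega=(1-\vartheta)(d\hat F-\omega)+(F_0-\hat F)\,d\vartheta$. It follows that $V=0$ on $T'$ and $\int_NV\,d\mu\leq Cs_0^{2/n}$.

\emph{Step 4: A map to the sphere.}
All norms and operators now refer to $\hat g$. Let $w\geq0$ be the solution of
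\[
-\dv_\rho\nabla w+\sigma w=V\quad\text{on }N.
\]
Integration gives $\int\sigma w\,d\mu\leq Cs_0^{2/n}$. On $T'$ the equation is homogeneous. Its ellipticity constants there are independent of $s_0$, because $g_0\leq\hat g\leq2g_0$ and $\rho\,dV_{\hat g}=d\mu$. Harnack's inequality yields $w\leq\tau:=Cs_0^{2/n}$ on $T''$. Testing the equation with $\varphi^2/(w+\tau)$ gives
\begin{equation}\label{eq:hardy}
\int_N\Bigl(\frac{V}{w+\tau}+\frac{|dw|^2}{2(w+\tau)^2}\Bigr)\varphi^2\,d\mu\leq\int_N\bigl(2|d\varphi|^2+\sigma\varphi^2\bigr)\,d\mu .
\end{equation}

Assume $\tau\leq\frac1{16}$. Let $\chi=\chi_0\bigl(\log(w+\tau)/\log\tau\bigr)$, where $\chi_0$ is a fixed cutoff equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Then $\chi=1$ on $T''$, and $w+\tau\leq\sqrt\tau$ on $\supp\chi$. By \eqref{eq:scal0}, \eqref{eq:S} and \eqref{eq:hardy},
\[
a\int_N(\chi^2V+|d\chi|^2)\varphi^2\,d\mu\leq C\bigl(\sqrt\tau+|\log\tau|^{-2}\bigr)\int_N\bigl(|d\varphi|^2+\wS\varphi^2\bigr)\,d\mu .
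\]
Fix $s_0$ so small that $\tau\leq\frac1{16}$ and the factor on the right is at most $\frac14$. This choice is independent of $N$, $B$ and $E$.

The map $G=\pi(\chi\,b(\tilde F))$ on $N\setminus D$ is constant near $\partial D$. Extend it by this constant over $D$. Since $\chi\,b(\tilde F)=F_0$ on $\partial D$, we have $\deg G=\pm1$. But \eqref{eq:chain}, \eqref{eq:scal0} and \eqref{eq:S} give
\[
n(n-1)\int_N|dG|^2\varphi^2\,d\mu\leq\int_N\bigl(\tfrac14|d\varphi|^2+\tfrac34\wS\varphi^2\bigr)\,d\mu .
\]
As $\wS\geq0$ and $\wS\not\equiv0$, this contradicts Corollary~\ref{cor:listing}.
\end{proof}

\section{Metrics without mean-convex NNSC fill-ins}\label{sec:main}

In this section we construct the conformal factors and prove Theorem~\ref{thm:main}. We keep the data of Section~\ref{sec:trace}. Fix exponents $0<\alpha<\alpha_1<\alpha_2<\frac12$ and an integer $k_0$ with
\[
(k_0-1)(\alpha_2-\alpha_1)>2(n-1).
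\]
Constants may now depend on these as well.

Let $m\geq2$ and $1/r$ be integers, and put $\tau=r^{\alpha_2}$. Divide $B_0$ into $r^{1-n}$ \emph{grid cubes} of side length $r$, and each grid cube into $m^{n-1}$ \emph{cells} of side length $r/m$. Choose $b\in C_c^\infty((0,1)^{n-1})$, depending only on $m$, with $0\leq b\leq1$ and $b=1$ on a set of measure at least $1-1/m$. Let $b_i$ be its rescaled copy on the cell $i$. We call $\{b_i=1\}$ the \emph{plateau} of $i$.

\begin{lemma}\label{lem:heights}
Given $m$, for all sufficiently small $r$ one can assign a number $t_i\in[0,r^{\alpha_1}]$ to each cell so that:
\begin{enumerate}[\upshape(i)]
\item $|t_i-t_j|>6\tau$ for distinct cells $i,j$ of the same grid cube;
\item for distinct grid cubes $B,B'$ and every $c\in\R$, fewer than $k_0$ cells $i\subset B$ admit a cell $j\subset B'$ with $|t_i-t_j-c|\leq3\tau$.
\end{enumerate}
\end{lemma}

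\begin{proof}
Take $m^{n-1}$ subintervals of $[0,r^{\alpha_1}]$ whose lengths and consecutive gaps equal $r^{\alpha_1}/(2m^{n-1})$. In each grid cube assign one subinterval to each cell, and choose all $t_i$ independently and uniformly in their subintervals. Then (i) holds for small $r$.

If (ii) fails for $B,B'$, then by (i) there are $k_0$ pairs $(i,j)$, involving $2k_0$ distinct cells, whose differences $t_i-t_j$ lie within $6\tau$ of each other. These differences are independent, with densities at most $2m^{n-1}r^{-\alpha_1}$. Summing over all choices of cubes and cells, the probability that (ii) fails is at most $C(m)\,r^{-2(n-1)}r^{(k_0-1)(\alpha_2-\alpha_1)}$, which tends to zero.
\end{proof}

With these numbers define
\[
v_r=\exp\Bigl(-\sum_it_ib_i\Bigr)\in C^\infty(\Sigma).
\]
The function $\log v_r$ is supported in $B_0$ and bounded by $r^{\alpha_1}$, and its gradient is bounded by $C(m)r^{\alpha_1-1}$. Therefore
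\begin{equation}\label{eq:holder}
\|\log v_r\|_{C^\alpha}\leq C(m)\,r^{\alpha_1-\alpha}\longrightarrow0\qquad(r\to0).
\end{equation}

From now on $R\geq1$ is a further parameter, and $C_R$ denotes constants which may also depend on $R$. Neither $C$ nor $C_R$ depends on $m$, $r$ or $N$.

\begin{lemma}\label{lem:cube}
The following holds for all sufficiently small $r$. Let $(N,g)$ be admissible, let $\phi=\phi_{B_0}$, and let $\nu$ be a finite measure on $N$. Then $Q_g(\phi)\leq C$, and there are a grid cube $B$ and a number $\bar\phi\in[1/C,C]$ such that
\begin{enumerate}[\upshape(a)]
\item $\int_B|\phi-\bar\phi|^q\,dA\leq Cr^{n-1+q/2}$,
\item $Q_g(\phi_B)\leq Cr^{n-2}$ and $\phi_B\leq C\phi$ on $N$,
\item $\nu(\{\phi_B\geq e^{-3R}\phi\})\leq C_R\,r^{n-1}\nu(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of the functions $\phi_B$ over $k$ distinct grid cubes, and put $\theta=1-1/p=(n+2)/(2n)<1$. By \eqref{eq:source},
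\[
\|\Phi\|_{L^p(Z)}^2\leq CQ_g(\Phi)=C\int_N\Phi L_g\Phi\,dV\leq Cr^{-2}(kr^n)^\theta\|\Phi\|_{L^p(Z)} .
\]
Together with local boundedness on the rescaled cubes, this gives
\begin{equation}\label{eq:sum}
Q_g(\Phi)\leq Ck^{2\theta}r^{n-2},\qquad\Phi\leq Ck^\theta\text{ on each of the $k$ sets }K_B .
\end{equation}
The case $k=1$ gives the first part of (b), and the case $k=r=1$ gives $Q_g(\phi)\leq C$.

Next we show that $\int_{B_0}\phi\,dA\geq1/C$. Let $\lambda(s)$ be a fixed cutoff with $\lambda(0)=1$ which vanishes for $s\geq\min_Ks$. For $T\geq2$ let $\vartheta=\min\bigl(1,(\log\phi/\log T-1)_+\bigr)$. Apply \eqref{eq:trace} for $B_0$ to the map $E=-\vartheta\lambda f_{B_0}$ on $Z$, extended by zero. The first term is at most
\[
C\int_{Z\cap\{\phi>T\}}\phi^2\,dV+\frac{C}{(\log T)^2}\int_Z|d\phi|^2\,dV\leq CT^{2-p}+\frac{C}{(\log T)^2},
\]
which is less than $\delta/2$ for a fixed large $T$. So
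\[
\frac\delta2\leq\int_{B_0}(1-\vartheta)|f_{B_0}|\phi^q\,dA\leq2T^{2q-2}\int_{B_0}\phi\,dA .
\]

Let $\bar\phi_B$ be the mean of $\phi$ over the grid cube $B$. Averaged over all grid cubes, $\bar\phi_B$ is at least $1/C$, its square is at most $C$, and $\int_{\hat B}|d\phi|^2$ is at most $Cr^{n-1}$. By the Cauchy--Schwarz and Markov inequalities, there is a family $\mathcal B$ of at least $r^{1-n}/C$ grid cubes with
\[
1/C\leq\bar\phi_B\leq C,\qquad\int_{\hat B}|d\phi|^2\,dV\leq Cr^{n-1}.
\]
For these cubes, the trace Sobolev--Poincar\'e inequality gives (a) with $\bar\phi=\bar\phi_B$. Also $r^{-n}\int_{\hat B}|\phi-\bar\phi_B|^2\leq Cr$. Since $L_g\phi\geq0$, the weak Harnack inequality gives $\phi\geq1/C$ on $K_B$ for small $r$.

Now form $\Phi$ from $k$ cubes in $\mathcal B$. Outside their sets $K_B$ we have
\[
c_n\dv\bigl(\phi^2\nabla(\Phi/\phi)\bigr)=\Phi L_g\phi\geq0 .
\]
The maximum principle and \eqref{eq:sum} give $\Phi\leq Ck^\theta\phi$ on $N$. For $k=1$ this completes (b). If a point lies in $k$ of the sets $\{\phi_B\geq e^{-3R}\phi\}$ with $B\in\mathcal B$, then $ke^{-3R}\leq Ck^\theta$, so $k\leq C_R$. Hence some $B\in\mathcal B$ satisfies (c).
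\end{proof}

The next proposition is the conformal form of our obstruction. The function $\chi$ is needed only to handle additional boundary components and non-orientable fill-ins.

\begin{proposition}\label{prop:obstruction}
Let $m$ be sufficiently large and then $r$ sufficiently small. Then no admissible $(N,g)$ contains a compact domain $M$ with $M\cap Z=\Sigma\subseteq\partial M$ and with the following property: there are Lipschitz functions $v\colon M\to(0,\infty)$ and $\chi\colon M\to[0,1]$ such that $v=v_r$ and $\chi=1$ on $\Sigma$, $\chi=0$ on $\partial M\setminus\Sigma$, and
\begin{equation}\label{eq:hyp}
\int_M\bigl(v^2|d(\psi/v)|^2+r^{-1}|d\chi|^2\psi^2\bigr)\,dV\leq Q_g(\psi)\qquad\text{for all }\psi\in H^1(N).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such data exist. Let $\phi=\phi_{B_0}$ and
\[
d\nu=\bigl(\mathbf 1_Z|d\phi|^2+\mathbf 1_M\,\phi^2|d\log(\phi/v)|^2\bigr)\,dV .
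\]
Admissibility and \eqref{eq:hyp} give $\nu(N)\leq C$. Take $B$ and $\bar\phi$ from Lemma~\ref{lem:cube}, and put
\[
\xi=\log(\phi/\bar\phi),\qquad w=\phi_B/\phi,\qquad z_k=\min\bigl(1,(k+1+R^{-1}\log w)_+\bigr)\quad(k=1,2).
\]
Thus $z_k=1$ where $w\geq e^{-kR}$, and $z_k=0$ where $w\leq e^{-(k+1)R}$. Applying \eqref{eq:ground} on $N$ with conformal factor $\phi$, we obtain
\begin{equation}\label{eq:z}
\int_N|dz_k|^2\phi_B^2\,dV\leq R^{-2}\int_N\phi^2|dw|^2\,dV\leq R^{-2}Q_g(\phi_B)\leq CR^{-2}r^{n-2}.
\end{equation}

Let $\zeta(t)=\min(1,(2-|t|)_+)$. For a cell $i\subset B$, let $y_i$ be the value of $f_B$ at its centre. Given a set $I$ of cells of $B$, to be chosen below, define
\[
E=\chi z_1\sum_{i\in I}\zeta\Bigl(\frac{\xi-\log v-t_i}{\tau}\Bigr)y_i\quad\text{on }M,
\]
and $E=0$ on the rest of $N^\Sigma$. This map is Lipschitz on $N^\Sigma$, vanishes on $K_B$, and has $E_+=0$. We show that it violates \eqref{eq:trace}.

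\emph{Step 1: The energy.}
The summands have disjoint supports by Lemma~\ref{lem:heights}(i), so $|E|\leq2$ and
\[
|dE|\leq2|d\chi|+2|dz_1|+2\tau^{-1}z_1|d\log(\phi/v)| .
\]
By \eqref{eq:hyp}, \eqref{eq:z} and Lemma~\ref{lem:cube}(b),(c),
\begin{equation}\label{eq:energy}
r^{2-n}\int_N|dE|^2\phi_B^2\,dV\leq Cr+CR^{-2}+C_R\,r\tau^{-2}.
\end{equation}

\emph{Step 2: The choice of $I$.}
Let $Y$ range over the grid cubes other than $B$ and the set $\Sigma\setminus B_0$. Let $\ell$ range over the integers with $|\ell|\leq1/\tau$. Put
\[
A_{\ell,Y}=\{x\in Y:w\geq e^{-2R},\ |\xi-\ell\tau|\leq\tau\},\qquad a_{\ell,Y}=r^{1-n}|A_{\ell,Y}| ,
\]
where $|\cdot|$ denotes area. The function $\psi_\ell=z_2\,\zeta(\xi/\tau-\ell)$ equals $1$ on $A_{\ell,Y}$. Each point lies in the support of at most five of these functions. On their supports we have $|\xi|\leq3$ and $w\geq e^{-3R}$, hence $\phi\geq1/C$ and $\phi_B\geq1/C_R$. Using \eqref{eq:z}, Lemma~\ref{lem:cube} and $r\leq\tau^2$, we find
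\begin{multline*}
\sum_\ell\int_Z\bigl(|d\psi_\ell|^2+r^{-2}\psi_\ell^2\bigr)\,dV\\
\leq C_R\Bigl(\int_Z\bigl(|dz_2|^2\phi_B^2+r^{-2}\phi_B^p\bigr)\,dV+\tau^{-2}\nu(\{w\geq e^{-3R}\})\Bigr)\leq C_R\,r^{n-2}.
\end{multline*}
For a grid cube $Y$, the trace Sobolev inequality gives
\[
|A_{\ell,Y}|^{2/q}\leq\|\psi_\ell\|_{L^q(Y)}^2\leq C\int_{\hat Y}\bigl(|d\psi_\ell|^2+r^{-2}\psi_\ell^2\bigr)\,dV .
\]
For $Y=\Sigma\setminus B_0$ the same holds with $Z$ in place of $\hat Y$. Since $(r^{n-1})^{2/q}=r^{n-2}$, summation gives $\sum_{\ell,Y}a_{\ell,Y}^{2/q}\leq C_R$.

Call $(\ell,Y)$ \emph{heavy} if $a_{\ell,Y}>1/m$ and \emph{light} otherwise. Then
\begin{equation}\label{eq:heavy}
\#\{\text{heavy pairs}\}\leq C_R\,m^{2/q},\qquad\sum_{\text{light}}a_{\ell,Y}\leq C_R\,m^{-1/(n-1)}.
\end{equation}
We discard a cell $i\subset B$ if, for some heavy pair $(\ell,Y)$, either $Y$ is a grid cube containing a cell $j$ with $|t_i-t_j-\ell\tau|\leq3\tau$, or $Y=\Sigma\setminus B_0$ and $|t_i-\ell\tau|\leq3\tau$. By Lemma~\ref{lem:heights}, each heavy pair discards at most $k_0$ cells. Let $I$ consist of the remaining cells of $B$.

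\emph{Step 3: The boundary error outside $B$.}
Here $f_B=0$. Suppose that $E_-(x)\neq0$ at a point $x\in Y$. Then $w(x)>e^{-2R}$ and $|\xi-\log v_r-t_i|<2\tau$ at $x$ for some $i\in I$. For small $r$ it follows that $|\xi(x)|\leq1$. Hence $\phi_B(x)\leq C$ and $x\in A_{\ell,Y}$ for some $\ell$.

If $(\ell,Y)$ is heavy, then $Y$ is a grid cube and $x$ lies on none of its plateaus, since otherwise $i$ would have been discarded. The complement of the plateaus in a grid cube has area at most $Cr^{n-1}/m$. So \eqref{eq:heavy} gives
\begin{equation}\label{eq:outside}
r^{1-n}\int_{\Sigma\setminus B}|E_-|\,\phi_B^q\,dA\leq C_R\,m^{-1/(n-1)}.
\end{equation}

\emph{Step 4: The boundary error on $B$.}
Let $B^*$ be the set of points which lie on the plateau of some $i\in I$ and satisfy $|\xi|\leq\tau$. At such a point $E_-=z_1y_i$, $|y_i-f_B|\leq C/m$ and $\phi_B\leq C$. If $z_1<1$ there, then $\phi_B\leq Ce^{-R}$. Thus
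\[
|E_--f_B|\,\phi_B^q\leq C/m+Ce^{-qR}\quad\text{on }B^* .
\]
The set $B\setminus B^*$ is covered by the complement of the plateaus, the discarded cells, and $\{|\xi|>\tau\}$. By \eqref{eq:heavy} and Lemma~\ref{lem:cube}(a),
\[
r^{1-n}|B\setminus B^*|\leq C/m+C_R\,m^{2/q-(n-1)}+C(r\tau^{-2})^{q/2}.
\]
On this set we use $\phi_B^q\leq C+C|\phi-\bar\phi|^q$ and Lemma~\ref{lem:cube}(a) once more. Altogether,
\begin{equation}\label{eq:inside}
r^{1-n}\int_B|E_--f_B|\,\phi_B^q\,dA\leq Ce^{-qR}+C_R\bigl(m^{-1/(n-1)}+r\tau^{-2}\bigr).
\end{equation}

Inserting \eqref{eq:energy}, \eqref{eq:outside} and \eqref{eq:inside} into \eqref{eq:trace} yields
\[
\delta\leq C\bigl(R^{-2}+e^{-qR}\bigr)+C_R\bigl(m^{-1/(n-1)}+r^{1-2\alpha_2}\bigr).
\]
Since $\alpha_2<\frac12$, this is false if we choose first $R$ large, then $m$ large, and then $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
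Suppose that for every $\eta\in C_c^\infty(U)$ with $\|\eta\|_{C^\alpha}<\eps$, the manifold $(\Sigma,e^{2\eta}\gamma)$ is a boundary component of a compact connected manifold with $\scal\geq0$ and $H\geq0$. We may assume that these manifolds are orientable, because $\Sigma$ is orientable and therefore lifts to the orientation cover.

\emph{Step 1: The cap.}
One of the metrics $e^{2\eta}\gamma$ has positive scalar curvature somewhere. Indeed, in a chart take $\eta=\iota^{3/2}\eta_0(x/\iota)$, where $\iota$ is small and $\eta_0$ has a non-degenerate maximum at $0$. Let $(X_0,g_X)$ be the corresponding compact manifold.

The form $Q_{g_X}$ is positive definite unless $\scal\equiv0$ and $H\equiv0$. In that case the Gauss equation shows that $\Ric\not\equiv0$, and we use the usual Ricci perturbation \cite{KW}. Let $\vartheta\geq0$ be smooth and compactly supported in the interior, with $\vartheta\Ric\not\equiv0$. Along $g_X-t\vartheta\Ric$, the lowest eigenvalue of $Q$ has derivative $\operatorname{vol}(X_0)^{-1}\int\vartheta|\Ric|^2>0$ at $t=0$. So in either case we may assume that $Q_{g_X}$ is positive definite.

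After a conformal change and an application of Lemma~\ref{lem:straight}, the metric $g_X$ is a product near the boundary, induces $\gamma$ on $\Sigma$, and satisfies $Q_{g_X}(\psi)\geq c_1\|\psi\|_{H^1(X_0)}^2$ for some $c_1>0$. Let $Z\subset X_0$ be a collar of $\Sigma$, let $c_0=c_1/4$, and choose the chart so that $B_0\subset U$. This fixes the data of Section~\ref{sec:trace}.

Let $X$ be the double of $X_0$ along $\partial X_0\setminus\Sigma$. If this set is empty, the double consists of two disjoint copies. In both cases $X$ is oriented, and its boundary consists of two oppositely oriented copies of $\Sigma$.

\emph{Step 2: A chain of fill-ins.}
Choose $m$ and $r$ as in Proposition~\ref{prop:obstruction}. By \eqref{eq:holder} we may assume that $\eta=\frac2{n-2}\log v_r$ satisfies $\|\eta\|_{C^\alpha}<\eps$. Let $(M_0,g')$ be the corresponding compact manifold, and let $W$ be its double along $\partial M_0\setminus\Sigma$. If $W$ is disconnected, put $M=W$, with $\chi=1$ on the first copy and $\chi=0$ on the second.

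Otherwise, let $M=W_1\cup\dots\cup W_k$ consist of $k$ copies of $W$ glued end to end, with $\Sigma$ the free boundary component of $W_1$. For $\psi\in H^1(M)$ let $\bar\psi_i$ be its mean over $W_i$, and put $\mathcal N(\psi)=\int_M|d\psi|^2+\int_\Sigma\psi^2$, all with respect to $g'$. The Poincar\'e inequalities on $W_1$ and on $W_i\cup W_{i+1}$ give
\[
\bar\psi_1^2+\sum_{i<k}(\bar\psi_{i+1}-\bar\psi_i)^2\leq C_W\,\mathcal N(\psi),\qquad\text{hence}\qquad\int_{W_i}\psi^2\leq C_W\,i\,\mathcal N(\psi),
\]
with $C_W$ independent of $k$. Put $\sigma_k=\sum_{i\leq k}1/i$. Using a fixed Lipschitz function $W\to[0,1]$ equal to $1$ and $0$ on the two ends, construct $\chi\colon M\to[0,1]$ which equals $1$ on $\Sigma$ and drops by $1/(i\sigma_k)$ across $W_i$. Then $\chi=0$ on $\partial M\setminus\Sigma$, and
\begin{equation}\label{eq:log}
\int_M|d\chi|_{g'}^2\psi^2\,dV_{g'}\leq C_W\sum_{i\leq k}\frac{i}{(i\sigma_k)^2}\,\mathcal N(\psi)=\frac{C_W}{\sigma_k}\,\mathcal N(\psi).
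\end{equation}

\emph{Step 3: Closing up.}
Extend $v_r$ to a smooth positive function $v$ on $M_0$, and use $v$ and $g=v^{-4/(n-2)}g'$ on every copy of $M_0$ in $M$. Glue $M$ to $X$ along both boundary components. Let $N$ be the component containing $Z$, and replace $M$ and $X$ by their intersections with $N$. Then $N$ is closed and oriented.

For $\psi\in H^1(N)$, let $\tilde Q(\psi)$ be the sum of the forms $Q$ of all copies of $(M_0,g)$ and $(X_0,g_X)$. By \eqref{eq:ground},
\begin{equation}\label{eq:glued}
\tilde Q(\psi)\geq c_n\int_Mv^2|d(\psi/v)|^2\,dV+c_1\|\psi\|_{H^1(X)}^2 .
\end{equation}
In particular, $\tilde Q$ dominates a positive multiple of $\|\psi\|_{H^1(N)}^2$. Apply \eqref{eq:log} to $\psi/v$, and use \eqref{eq:conformal} and the trace inequality on $Z$. Since $\sigma_k\to\infty$, for large $k$ we obtain
\[
\tilde Q(\psi)\geq3\int_M\bigl(v^2|d(\psi/v)|^2+r^{-1}|d\chi|^2\psi^2\bigr)\,dV+\frac{c_1}2\|\psi\|_{H^1(Z)}^2 .
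\]
If $W$ is disconnected, this is immediate because $d\chi=0$.

Finally, apply Lemma~\ref{lem:straight} to $(M_0,g)$ with a sufficiently small parameter. This gives a smooth metric on $N$ which is unchanged on $X$, is as $C^0$-close to $g$ as we wish, and satisfies $Q\geq\frac12\tilde Q$. It is admissible and satisfies \eqref{eq:hyp}, contradicting Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Stability above the critical exponent}\label{sec:collar}

Theorem~\ref{thm:open} and the last part of Theorem~\ref{thm:gap} rest on a collar construction. As in \cite{MS}, we use a path of metrics with constant volume form and a lapse function which compensates for their scalar curvature.

\begin{proposition}\label{prop:collar}
Let $\gamma$ be a metric on $\Sigma$, let $\frac12<\alpha<1$, and let $\eps>0$. There is $\delta>0$ such that for every metric $\gamma'$ with $\|\gamma'-\gamma\|_{C^\alpha}<\delta$, some cylinder $\Sigma\times[0,s_1]$ carries a metric of positive scalar curvature with the following boundary data. The end $s=0$ has metric $\gamma'$ and $H>0$. The end $s=s_1$ is isometric to $\lambda^2\gamma$ for a constant $\lambda\in[\frac12,2]$ and has $H\geq-\eps$.
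\end{proposition}

\begin{proof}
After rescaling $\gamma'$ by a factor $1+O(\delta)$, which we undo at the end, we may assume that $\gamma'$ and $\gamma$ have the same volume. Unmarked norms and operators refer to $\gamma$. We will choose $s_1\leq1$ first and then $\delta$. Constants $C$ may depend on $\gamma,\alpha,s_1$, while $C_0$ depends only on $\gamma$. Fix $\beta>0$ such that $\beta':=\alpha-\beta>\frac12$.

\emph{The path.}
Let $\theta$ be a cutoff with $\theta=1$ near $0$ and $\theta(s_1)=0$. For a tensor $T$ put $T_{(s)}=\theta(s)e^{s^2\Delta}T$, using the connection Laplacian. Let $\varrho$ be the density of $dA_{\gamma'}$ with respect to $dA_\gamma$, and let $\varrho_s=1+(\varrho-1)_{(s)}$. Define $\gamma_s$ as the metric conformal to $\gamma+(\gamma'-\gamma)_{(s)}$ with volume form $\varrho_s\,dA_\gamma$. Then $\gamma_0=\gamma'$ and $\gamma_{s_1}=\gamma$. The standard heat semigroup estimates give
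\begin{equation}\label{eq:heat}
\|\gamma_s-\gamma\|_{C^\alpha}\leq C\delta,\qquad\|\nabla\gamma_s\|_{C^\kappa}+\|\partial_s\gamma_s\|_{C^\kappa}\leq C\delta s^{\alpha-\kappa-1}\quad(\kappa=\beta,\beta').
\end{equation}
We have $\partial_s\varrho_s=\Delta\Xi_s$ for
\[
\Xi_s=\bigl(2s\theta(s)+\theta'(s)\Delta^{-1}\bigr)e^{s^2\Delta}(\varrho-1).
\]
The vector field $Y_s=-\varrho_s^{-1}\nabla\Xi_s$ satisfies $|Y_s|\leq C\delta$ and $|\nabla Y_s|\leq C\delta s^{\alpha-1}$. Let $\Phi_s$ be its flow, with $\Phi_0=\mathrm{id}$. Since $\partial_s\varrho_s+\dv(\varrho_sY_s)=0$, the metrics $k_s=\Phi_s^*\gamma_s$ all have the same volume form. Moreover, $|\partial_sk_s|_{k_s}\leq C\delta s^{\beta'-1}$.

\emph{The lapse.}
With $V_s^k=(\gamma_s^{ij}\gamma_s^{kl}-\gamma_s^{ik}\gamma_s^{jl})\nabla_i(\gamma_s)_{jl}$, the divergence form of the scalar curvature reads
\[
|\scal_{\gamma_s}-\dv_{\gamma_s}V_s|\leq C_0(1+|\nabla\gamma_s|^2).
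\]
Let $\ell_s$ be the solution of $2\Delta_{\gamma_s}\ell_s=\dv_{\gamma_s}V_s$ with $\gamma$-mean zero. This equation has the form
\begin{equation}\label{eq:lapse}
\dv(\mathsf A_s\,d\ell_s)=\dv(\mathsf B_s\nabla\gamma_s),
\end{equation}
where $\mathsf A_s=\varrho_s\gamma_s^{-1}$ and $\mathsf B_s$ are smooth pointwise functions of $\gamma_s$.

We use H\"older--Zygmund spaces of negative order. Because $\beta'>\frac12$, multiplication $C^{\beta'}\times C^{\beta'-1}\to C^{\beta'-1}$ is bounded \cite[Section~2.8]{BCD}. Also, $\Delta\colon C^\kappa\to C^{\kappa-2}$ is an isomorphism between the subspaces of mean zero \cite[Chapter~13, \S8]{Taylor}. For $\kappa=\beta'$ and for $\kappa=1+\beta$, the operator $\dv(\mathsf A_s\,d\,\cdot)$ differs from $\Delta$ by $O(\delta)$ in norm, so it has a uniformly bounded inverse. Applying this to \eqref{eq:lapse} and to its $s$-derivative, and using \eqref{eq:heat}, we get
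\[
\|\ell_s\|_{C^{\beta'}}\leq C\delta,\qquad|d\ell_s|\leq C\delta s^{\beta'-1},\qquad\|\partial_s\ell_s\|_{C^{\beta'}}\leq C\|\partial_s\gamma_s\|_{C^{\beta'}}\leq C\delta s^{\beta-1}.
\]
Put $u=\exp(\ell_s\circ\Phi_s)$, so that $\frac12\leq u\leq2$ for small $\delta$. The function
\[
e(s)=\max_\Sigma\bigl(|\nabla\gamma_s|^2+|d\ell_s|^2\bigr)+\max_\Sigma\bigl(|\partial_sk_s|_{k_s}^2+|\partial_s\log u|\bigr)
\]
is continuous on $[0,s_1]$, since $\gamma'$ is smooth. As $2\beta'-2>-1$, the estimates above give $\int_0^{s_1}e\,ds\leq C\delta$.

\emph{The collar.}
For a smooth function $a\colon[0,s_1]\to(0,1]$, define $\lambda(s)$ by $\lambda(0)=1$ and $(n-1)\lambda'=-a\lambda$. Then $e^{-1/2}\leq\lambda\leq1$. Since $\partial_sk_s$ is trace-free, the metric $g=u^2ds^2+\lambda^2k_s$ satisfies
\begin{align*}
u^2\scal_g&=\frac{u^2}{\lambda^2}\Bigl(\scal_{k_s}-\frac{2\Delta_{k_s}u}{u}\Bigr)+2a'-2a\,\partial_s\log u-\frac{n}{n-1}a^2-\frac14|\partial_sk_s|_{k_s}^2\\
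&\geq2a'-C_0(1+e).
\end{align*}
The mean curvatures of the two ends are $a(0)/u$ and $-a(s_1)/u$. Choose $a$ with $a(0)=s_1$ and $C_0(1+e)\leq a'\leq C_0(2+e)$. Then
\[
0<a\leq(1+2C_0)s_1+C\delta,
\]
which is less than $\min(1,\eps/4)$ if first $s_1$ and then $\delta$ are small. The metric $g$, with the initial rescaling undone, has the required properties.
\end{proof}

We use the following gluing fact. Suppose that an NNSC fill-in is attached to one end of a collar of positive scalar curvature, and that the two mean curvatures have positive sum. Then the union carries a smooth metric of positive scalar curvature which is unchanged on the collar. To see this, first multiply the metric of the fill-in by $(1+\iota w)^{4/(n-2)}$, where $-\Delta w=1$, $w=0$ on the boundary, and $\iota>0$ is small. This makes its scalar curvature positive and keeps the sum of the mean curvatures positive. Then smooth the corner by \cite[Theorem~5]{BMN}.

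\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $(M,g)$ be an NNSC fill-in of $\gamma$ with $H\geq H_0>0$. Apply Proposition~\ref{prop:collar} with $\eps=H_0/4$. The manifold $(M,\lambda^2g)$ has $H\geq H_0/2$, so it can be glued to the end $s=s_1$. The result is an NNSC fill-in of $\gamma'$ with $H>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $(X,g_X)$ be the given fill-in. Then
\[
Q_{g_X}(\psi)+\int_\Sigma(\eps-2h)\psi^2\,dA\geq c_n\int_X|d\psi|^2\,dV+\eps\int_\Sigma\psi^2\,dA .
\]
By Lemma~\ref{lem:straight} we can make $g_X$ a product near $\Sigma$ so that the left-hand side, with the same function $h$, is at least $c_1\|\psi\|_{H^1(X)}^2$ for some $c_1>0$. Choose $Z$, $c_0$, $B_0$, $m$, $r$ and $\eta=\frac2{n-2}\log v_r$ as in the proof of Theorem~\ref{thm:main}. Since $v_r\to1$ uniformly, we may also assume that $2(\eps-h)v_r^{q-2}\geq\eps-2h$.

Suppose that $(M,g')$ is an orientable NNSC fill-in of $e^{2\eta}\gamma$ with $H\geq\eps-h$. Extend $v_r$ to $v>0$ on $M$, and put $g=v^{-4/(n-2)}g'$. By \eqref{eq:ground}, inequality \eqref{eq:glued} holds on $N=M\cup_\Sigma X$. With $\chi\equiv1$, Step~3 of the proof of Theorem~\ref{thm:main} gives a contradiction.

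Now assume that $\eps_1=\min(h-\eps)>0$. Apply Proposition~\ref{prop:collar} to $e^{2\eta}\gamma$, with exponent $\beta$ and with $\eps_1/2$ in place of $\eps$. If a nearby metric $\gamma'$ had an orientable NNSC fill-in with $H\geq0$, we could glue it to the end $s=0$ of the collar. After rescaling, this would be an orientable NNSC fill-in of $e^{2\eta}\gamma$ with $H\geq-\eps_1\geq\eps-h$, which we have just excluded.
\end{proof}

\appendix

\section{Deformation by graphs}\label{app:graph}

This appendix proves Lemma~\ref{lem:graph}. We begin with a weighted form of the Schoen--Yau identity \cite{SY}, compare \cite{WZhang,WZhu}.

Let $(N,g)$ be closed and connected, with a weight $\rho$. For $u\in C^\infty(N)$ put
\[
\Theta=(1+|du|^2)^{-1/2},\qquad\hat g=g+du\otimes du,\qquad\hat\rho=\Theta\rho,\qquad h=\dv_\rho(\Theta\nabla u).
\]
Then $\hat\rho\,dV_{\hat g}=\rho\,dV_g$. Let $\mathbf n$ and $\mathrm{II}$ be the upward unit normal and the second fundamental form of the graph of $u$ in $N\times\R$. Its weighted mean curvature is $-h$. Write
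\[
\mathcal L=\Delta_{\hat g}+\langle d\log\rho,d\,\cdot\,\rangle_{\hat g},\qquad\mathcal R=(\Ric-\nabla^2\log\rho)(\mathbf n,\mathbf n).
\]
The variation formula for the weighted mean curvature, applied to vertical translations, gives
\begin{equation}\label{eq:jacobi}
\mathcal L\Theta+(|\mathrm{II}|^2+\mathcal R)\Theta=-\langle du,dh\rangle_{\hat g}=-\Theta^2\langle du,dh\rangle_g .
\end{equation}
The Gauss equation and the definition of $\wS$ give, respectively,
\begin{align*}
\wS(\hat g,\rho)&=\wS(g,\rho)-2\mathcal R+h^2-|\mathrm{II}|^2,\\
\wS(\hat g,\hat\rho)&=\wS(\hat g,\rho)-2\Theta^{-1}\mathcal L\Theta+|d\log\Theta|_{\hat g}^2 .
\end{align*}
Combining the three identities, we obtain
\begin{equation}\label{eq:SY}
\wS(\hat g,\hat\rho)=\wS(g,\rho)+h^2+|\mathrm{II}|^2+|d\log\Theta|_{\hat g}^2+2\Theta\langle du,dh\rangle_g .
\end{equation}

\begin{lemma}\label{lem:exist}
Let $\kappa\geq0$ and $h_0$ be smooth, with $\kappa\not\equiv0$ and $|h_0|\leq b\kappa$ for a constant $b\leq1$. Then
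\begin{equation}\label{eq:pmc}
\dv_\rho(\Theta\nabla u)=\kappa u+h_0
\end{equation}
has a smooth solution with $|u|\leq b$. On any open set, $C^\infty_{\mathrm{loc}}$-bounds for $g^{\pm1}$, $\rho^{\pm1}$, $\kappa$ and $h_0$ imply $C^\infty_{\mathrm{loc}}$-bounds for $u$.
\end{lemma}

\begin{proof}
We first prove the estimates for a given solution. Testing with $(u-b)_+$ shows that $d(u-b)_+$ and $\kappa(u-b)_+$ vanish, so $u\leq b$. Similarly, $u\geq-b$.

For the gradient we follow Korevaar \cite{Korevaar}. Since $dh=\kappa\,du+u\,d\kappa+dh_0$ and $\kappa\geq0$, equation \eqref{eq:jacobi} gives $\mathcal L\Theta\leq C\Theta$ locally. Given a compact set, choose a smooth function $\psi$ equal to $2$ on it and to $-2$ outside a slightly larger compact set. The mean curvature of the graph is locally bounded, so $|\mathcal L(u+\psi)|\leq C$ on the larger set.

Let $\varphi=e^{k(u+\psi)}-1$. At a maximum point of $\varphi/\Theta$ we have $\varphi>0$ and $\mathcal L\varphi\leq(\varphi/\Theta)\mathcal L\Theta\leq C\varphi$, hence
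\[
k^2|d(u+\psi)|_{\hat g}^2\leq C(k+1).
\]
For a fixed large $k$ this gives $|d(u+\psi)|_{\hat g}\leq\frac12$. On the other hand, $|du|_{\hat g}\leq1$ implies
\[
|d(u+\psi)|_{\hat g}\geq\langle d(u+\psi),du\rangle_{\hat g}=\Theta^2\bigl(|du|^2+\langle d\psi,du\rangle\bigr).
\]
This bounds $|du|$ at the maximum point, and therefore on the given compact set. The equation is now locally uniformly elliptic, and the De Giorgi--Nash and Schauder estimates \cite{GT} bound all derivatives.

These estimates hold on all of $N$, uniformly when $h_0$ is replaced by $th_0$ with $0\leq t\leq1$. For $t=0$ there is the solution $u=0$. The linearization is invertible, because $\kappa\geq0$ and $\kappa\not\equiv0$. Existence follows by the continuity method.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
For covectors $\xi,\vartheta$ with $|\vartheta|\leq1$, put
\[
c=\frac{1+\langle\xi,\vartheta\rangle}{\sqrt{1+|\xi|^2}\sqrt{1+|\vartheta|^2}}\in[-1,1],\qquad\mathcal D(\xi,\vartheta)=\sqrt{1+|\xi|^2}\,(1-c).
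\]
Then $\mathcal D(\cdot,\vartheta)$ is the first-order Taylor remainder at $\vartheta$ of the convex function $\sqrt{1+|\xi|^2}$, whose gradient and Hessian are bounded by $1$. Hence
\begin{equation}\label{eq:upper}
\mathcal D(\vartheta+\beta_1+\beta_2,\vartheta)\leq2|\beta_1|+\tfrac12|\beta_2|^2 .
\end{equation}
The covector $\xi-\vartheta$ is the restriction of $dz-\vartheta$ to the graph of $\xi$, where $z$ is the vertical coordinate. The number $c$ is the cosine of the angle between $dz-\vartheta$ and $dz-\xi$. Hence
\begin{equation}\label{eq:lower}
|\xi-\vartheta|_{g+\xi\otimes\xi}^2=(1+|\vartheta|^2)(1-c^2)\leq4\mathcal D(\xi,\vartheta).
\end{equation}

Starting from $(g_0,1)$, we treat the components $j=1,\dots,n$ in turn. Let $(g,\rho)$ be the current pair. Inductively, $g\geq g_0$, $\rho\,dV_g=d\mu$, and $g^{\pm1},\rho^{\pm1}$ satisfy $C^\infty_{\mathrm{loc}}(O)$-bounds independent of $\eps$. For small $\eps$ consider the convex functional
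\[
\mathcal E(u)=\int_N\Bigl(\mathcal D(du,\eps\omega^j)+\frac\kappa2(u-\eps F_0^j)^2\Bigr)\,d\mu ,
\]
where $\mathcal D$ is computed with $g$. Its Euler--Lagrange equation is \eqref{eq:pmc} with
\[
h_0=\dv_\rho\Bigl(\frac{\eps(\omega^j)^\sharp}{\sqrt{1+\eps^2|\omega^j|^2}}\Bigr)-\eps\kappa F_0^j .
\]
Here $|h_0|\leq C\eps\kappa$ and $|dh_0|\leq C\eps\,\mathbf 1_{\supp\kappa}$. Lemma~\ref{lem:exist} gives a solution $u_j$ with $|u_j|\leq C\eps$ and with $C^\infty_{\mathrm{loc}}(O)$-bounds. Replace $(g,\rho)$ by the associated pair $(\hat g,\hat\rho)$, which again satisfies the inductive hypotheses, and set $\hat F^j=u_j/\eps$.

By \eqref{eq:SY}, this step decreases $\wS$ by at most $2|u_j||d\kappa|+2|dh_0|\leq C\eps\,\mathbf 1_{\supp\kappa}$. Interpolation between the $C^0$- and $C^2$-bounds gives $|du_j|^2\leq C\eps$ on $\supp\kappa$. This proves (i).

By convexity, $u_j$ minimizes $\mathcal E$ among Lipschitz functions. Using \eqref{eq:lower}, \eqref{eq:upper} and $g\geq g_0$, we obtain
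\begin{align*}
\int_N\bigl(|d\hat F^j-\omega^j|_{\hat g}^2+\kappa(\hat F^j-F_0^j)^2\bigr)\,d\mu&\leq\frac4{\eps^2}\mathcal E(u_j)\leq\frac4{\eps^2}\mathcal E(\eps F^j)\\
&\leq\int_N\Bigl(\frac8\eps|\beta_1^j|_{g_0}+2|\beta_2^j|_{g_0}^2\Bigr)\,d\mu .
\end{align*}
Later steps preserve $\mu$ and enlarge the metric, so they do not increase the left-hand side. Summing over $j$ proves (ii).
\end{proof}

\end{document}
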